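\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Vaaler's theorem by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Karasev's generalization of Vaaler's cube section theorem by one integration by parts, without cutting the polytope into simplices. The same identity gives the corresponding bound on the surface area in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

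By a theorem of Vaaler~\cite{vaaler}, \emph{every $n$-dimensional linear subspace of $\mathbb R^N$ meets the cube $[-1,1]^N$ in a set of $n$-dimensional volume at least $2^n$.} Vaaler's proof compares the peakedness of measures, and a topological proof is given in~\cite{ahk}. Karasev~\cite{karasev} found that the method behind Rogers's sphere packing bound~\cite{rogers} proves a more general statement. To formulate it, write $d_F=\dist(0,\aff F)$ for a nonempty face $F$ of a polytope.

\begin{theorem}[Karasev]
\label{theorem:volume}
Suppose that the origin is an interior point of a convex polytope $P\subset\mathbb R^n$, and that $d_F^2\ge\codim F$ for all faces $F$ of $P$. Then $\vol P\ge 2^n$.
\end{theorem}

Boundedness is no restriction here, since an unbounded convex polyhedron with interior points has infinite volume.

The earlier proofs known to us share one plan. They subdivide $P$ into possibly degenerate simplices, one for each flag of faces, and map each nondegenerate simplex linearly onto a simplex of the barycentric subdivision of the cube. They then show that these maps do not increase the norm, and add up the resulting estimates for the part of each simplex inside the unit ball. In~\cite{karasev} the maps pass through intermediate orthoschemes. The shortest version compares the inner products of the vertices directly, as Rogers did for Voronoi cells (see~\cite[Section~6]{bezdek-langi}), but it keeps the rest of the plan.

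The proof below needs no flags, no comparison maps and no induction. We write down a family of functions that starts at $e^{-|x|^2}$ and tends to the indicator function of $\frac{\sqrt\pi}{2}P$. Integration by parts shows that their integral changes by a combination of the numbers $d_F^2-\codim F$ with positive coefficients, and this is the theorem.

Since the argument gives an identity, we can also keep the terms that correspond to facets. They yield the following bound, which was conjectured for sections of the cube by G.~M.~Ivanov. It was proved for $n=2,3$ in~\cite{karasev}, and for all $n$ by Zwierzy\'nski~\cite{zwierzynski}, in both cases with flags and orthoschemes.

\begin{theorem}[Karasev, Zwierzy\'nski]
\label{theorem:surface}
If $n\ge 2$ and $P$ is as in Theorem~\ref{theorem:volume}, then $\vol_{n-1}\partial P\ge n2^n$.
\end{theorem}

Both bounds are sharp for $P=[-1,1]^n$. Several of our ingredients are familiar. Gaussian integrals are used for these and related questions in~\cite{vaaler,ahk,zwierzynski,ivanov}. Integrating a Gaussian function of the distance to a convex body goes back to Hadwiger's formula for the Wills functional~\cite{hadwiger}. The fact that the divergence of the nearest point map records the dimension of a face is used, together with integration by parts, in statistics~\cite{meyer-woodroofe}. To our knowledge, the family~\eqref{equation:rho} and the identity of Lemma~\ref{lemma:identity} are new.

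\section{Proof of the volume bound}

We first recall from~\cite{karasev} why sections of the cube satisfy the hypothesis.

\begin{proof}[Vaaler's theorem from Theorem~\ref{theorem:volume}]
Let $F$ be a face of $P=[-1,1]^N\cap L$ of codimension $k$ in the subspace $L$. Then $\aff F$ is cut out of $L$ by equations of the form $x_i=\pm1$ with distinct indices $i$. There are at least $k$ such equations, so $|x|^2\ge k$ on $\aff F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:volume}]
Put
\[
\Phi(t)=\int_0^t e^{-u^2}\,du,\qquad c=\Phi(\infty)=\frac{\sqrt\pi}{2},\qquad h(z)=\max_{y\in P}\,y\cdot z\ge 0.
\]
For $x\in\mathbb R^n$ and $t\ge0$ let $q=q(x,t)$ be the point of $\Phi(t)P$ nearest to $x$, and define
\begin{equation}
\label{equation:rho}
z=e^{t^2}(x-q),\qquad \rho(x,t)=e^{-|z|^2-2t\,h(z)},\qquad m(t)=\int_{\mathbb R^n}\rho(x,t)\,dx.
\end{equation}
At $t=0$ we have $z=x$, so $m(0)=\pi^{n/2}=c^n2^n$. As $t\to\infty$, the function $\rho$ tends to $1$ in the interior of $cP$, where eventually $z=0$. It tends to $0$ outside $cP$, where $|z|\to\infty$. Since $\rho\le e^{-\dist(x,cP)^2}$, dominated convergence gives $m(\infty)=c^n\vol P$. By Lemma~\ref{lemma:identity} below and the hypothesis, $m(\infty)\ge m(0)$. Hence $\vol P\ge2^n$.
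\end{proof}

For $t>0$ let $D_F(t)$ be the set of those $x$ for which $q(x,t)$ lies in the relative interior of $\Phi(t)F$. These sets partition $\mathbb R^n$ as $F$ runs over the nonempty faces of $P$, including $P$ itself.

\begin{lemma}
\label{lemma:identity}
For every convex polytope $P$ with the origin in its interior and every $T>0$,
\[
m(T)-m(0)=\sum_F\bigl(d_F^2-\codim F\bigr)\int_0^T 2t\int_{D_F(t)}\rho\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Let $F$ have codimension $k$. Write $\aff F=\{y:\Pi y=b\}$, where $\Pi$ is an orthogonal projection of rank $k$ and $b$ is the point of $\aff F$ nearest to the origin, so that $|b|=d_F$. For $x\in D_F(t)$ the vector $x-q$ is an outer normal to $\Phi(t)P$ along the face $\Phi(t)F$. Therefore
\[
x-q=\Pi x-\Phi(t)b,\qquad h(z)=b\cdot z,\qquad \rho=e^{-|z|^2-2t\,b\cdot z}.
\]
The first formula gives $\partial_tz=2tz-b$ and $\dive(x-q)=k$. It also shows that the derivative of $z$ along the vector $x-q$ is $z$. By the chain rule,
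\begin{align*}
\partial_t\rho&=2t\rho\,\bigl(|b|^2-2(z+tb)\cdot z\bigr),\\
\dive\bigl(\rho\,(x-q)\bigr)&=\rho\,\bigl(k-2(z+tb)\cdot z\bigr),
\end{align*}
where the divergence is taken in $x$. Thus
\begin{equation}
\label{equation:pointwise}
\partial_t\rho-2t\dive\bigl(\rho\,(x-q)\bigr)=2t\,(d_F^2-k)\,\rho.
\end{equation}
Integrate this over $\mathbb R^n\times[0,T]$. The first term gives $m(T)-m(0)$ and the second gives zero, which is the claim.

To justify the integration, note that $D_F(t)=\Phi(t)\relint F+N_F$, where $N_F$ is the cone of outer normals along $F$. So in the variables $(x,\Phi)$ there are finitely many convex pieces, on each of which the continuous map $q$ is linear. Hence \eqref{equation:pointwise} holds almost everywhere, and $\rho$ and $\rho\,(x-q)$ are locally Lipschitz. For $t\le T$ these functions and their first derivatives have Gaussian decay in $x$, so Fubini's theorem and the fundamental theorem of calculus apply.
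\end{proof}

\begin{remark}
The choice~\eqref{equation:rho} comes from the case $P=[-1,1]$. There $\rho(\cdot,t)$ is the density of the image of $e^{-u^2}du$ under the map that equals $\Phi$ on $[-t,t]$ and continues along its tangent lines on both sides. For the cube, $\rho$ is a product of such densities, and $m$ is constant.
\end{remark}

\begin{remark}
Every $D_F(t)$ has positive volume. So equality holds in Theorem~\ref{theorem:volume} exactly when $d_F^2=\codim F$ for all faces. The lemma also gives a reverse statement: if the origin is interior to $P$ and $d_F^2\le\codim F$ for all faces, then $\vol P\le2^n$.
\end{remark}

\section{Proof of the surface area bound}

\begin{proof}[Proof of Theorem~\ref{theorem:surface}]
For a facet $G$ with outer unit normal $\nu$, the set $D_G(t)$ is a half-infinite prism over $\Phi(t)\relint G$. On it $z=s\nu$ with $s\ge0$, and $h(z)=d_Gs$. Hence
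\[
\int_{D_G(t)}\rho\,dx=\Phi(t)^{n-1}f_{d_G}(t)\vol_{n-1}G,\qquad\text{where}\quad f_d(t)=e^{-t^2}\int_0^\infty e^{-s^2-2dts}\,ds.
\]
All terms in Lemma~\ref{lemma:identity} are nonnegative. Keep only those of the facets, let $T\to\infty$, and apply Lemma~\ref{lemma:facet} below. This gives
\[
c^n(\vol P-2^n)\ge\frac{c^n}{n}\sum_G(d_G-1)\vol_{n-1}G=c^n\Bigl(\vol P-\frac1n\vol_{n-1}\partial P\Bigr),
\]
where the last step is the formula for the volume of a pyramid. Cancelling $\vol P$ leaves $\vol_{n-1}\partial P\ge n2^n$.
\end{proof}

\begin{lemma}
\label{lemma:facet}
For $n\ge2$ and $d\ge1$,
\[
(d^2-1)\int_0^\infty 2t\,f_d\,\Phi^{n-1}\,dt\ge\frac{(d-1)c^n}{n}.
\]
\end{lemma}

\begin{proof}
The definition of $f_d$ shows that $0\le f_d\le f_1=c-\Phi$. Completing the square gives $f_d(t)=e^{(d^2-1)t^2}\int_{dt}^\infty e^{-u^2}du$, so $2t(d^2-1)f_d=d\,\Phi'+f_d'$. The product $f_d\Phi^{n-1}$ vanishes at $0$ and at $\infty$. After integration by parts, the left-hand side of the lemma therefore equals
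\[
\frac{d\,c^n}{n}-\int_0^\infty f_d\,(\Phi^{n-1})'\,dt\ge\frac{d\,c^n}{n}-\int_0^c(c-r)(n-1)r^{n-2}\,dr=\frac{(d-1)c^n}{n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{ahk}
A.~Akopyan, A.~Hubard, and R.~Karasev.
\newblock Lower and upper bounds for the waists of different spaces.
\newblock {\em Topological Methods in Nonlinear Analysis}, 53(2):457--490, 2019.

\bibitem{bezdek-langi}
K.~Bezdek and Z.~L\'angi.
\newblock Density bounds for outer parallel domains of unit ball packings.
\newblock \href{https://arxiv.org/abs/1409.4508}{arXiv:1409.4508}, 2014.

\bibitem{hadwiger}
H.~Hadwiger.
\newblock Das Wills'sche Funktional.
\newblock {\em Monatshefte f\"ur Mathematik}, 79:213--221, 1975.

\bibitem{ivanov}
G.~Ivanov.
\newblock The maximal volume of projections of the cross-polytope.
\newblock \href{https://arxiv.org/abs/2607.12072}{arXiv:2607.12072}, 2026.

\bibitem{karasev}
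R.~Karasev.
\newblock Rogers's proof of Vaaler's theorem.
\newblock {\em Discrete Mathematics}, 349(8):115088, 2026.
\newblock \href{https://arxiv.org/abs/2505.16247}{arXiv:2505.16247}.

\bibitem{meyer-woodroofe}
M.~Meyer and M.~Woodroofe.
\newblock On the degrees of freedom in shape-restricted regression.
\newblock {\em Annals of Statistics}, 28(4):1083--1104, 2000.

\bibitem{rogers}
C.~A. Rogers.
\newblock The packing of equal spheres.
\newblock {\em Proceedings of the London Mathematical Society} (3), 8:609--620, 1958.

\bibitem{vaaler}
J.~D. Vaaler.
\newblock A geometric inequality with applications to linear forms.
\newblock {\em Pacific Journal of Mathematics}, 83(2):543--553, 1979.

\bibitem{zwierzynski}
M.~Zwierzy\'nski.
\newblock A sharp surface-area extension of Vaaler's theorem.
\newblock \href{https://arxiv.org/abs/2609.27798}{arXiv:2609.27798}, 2026.

\end{thebibliography}

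\end{document}
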